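# Latin Queen Squares of Every Large Order for Board Coloring and Frequency Hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every sufficiently large $n$, it is possible to place $n^2$ mutually nonattacking queens on the $n\times n\times n$ board, which is the largest number conceivable. The same holds when the queen's thirteen directions are replaced by any finite set of directions. Consequently, the $n\times n$ queens graph has chromatic number $n$ for all large $n$. The construction fills the hole of an almost complete placement with an extendible partial placement built from cyclic Latin squares.

## I. Introduction

Placing $n$ nonattacking queens on an $n\times n$ board is possible for all $n\ge4$; see the survey [1]. A harder classical problem asks whether the whole board can be partitioned into $n$ such placements, that is, whether the queens graph has chromatic number $n$. Pólya's doubly periodic solutions [2] give a partition when $\gcd(n,6)=1$, and there is none for $n=2,3,4,6,8,9,10$. Vasquez [3] found partitions for $n=12$ and $14$. Vasquez and Vimont [4] report several more orders up to 32, together with their multiples by integers prime to 6. These results leave infinitely many orders undecided, for instance $2p$ and $3p$ for large primes $p$.

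A stronger requirement arises in three dimensions. McCarty [5] asked how many nonattacking queens fit on an $n\times n\times n$ board. The number is at most $n^2$, and a placement of this size is called a *Latin queen square*. Klarner [6] constructed one whenever $\gcd(n,210)=1$; see [1], [7] for later work. We know of no earlier example of any other order.

We settle both problems for all large $n$. Our construction resembles one of Chee, Ling, and Yin [8]. To reach orders for which a cyclic difference matrix is unavailable, they combine a *holey* matrix with an *extendible* partial matrix that fills its hole. We borrow these terms for the two parts of our construction. Our holey object is only approximate, so the extendible object must be able to repair every small error in it.

This makes the proof an absorption argument. Its outline (reserve, absorber, regularization, nibble, cover) follows Delcourt and Postle [9] and Keevash [10], and regularization in this role goes back to [11]. The exchange of one queen for two inside a plane is due to Luria and Simkin [12]. Joining small switches along a sparse network is in the spirit of Montgomery [13] and of Bowtell and Montgomery [14], and routing through random midpoints is Valiant's idea [15].

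## II. Mathematical Preliminaries

Write $[n]=\{1,\dots,n\}$. A *point* is an element of $[n]^3$, and a *direction* is a primitive integer vector up to sign. Fix a finite set $\mathcal D$ of directions and put $K=|\mathcal D|$. We may assume that $\mathcal D$ contains the queen's thirteen directions, which are those with entries in $\{0,\pm1\}$.

A *line* is a straight line through a point with direction in $\mathcal D$, and $|\ell|$ is the number of points on $\ell$. A line in a queen direction is an *axis line*, a *face diagonal*, or a *space diagonal*, according as the direction has one, two, or three nonzero entries. Two points *attack* each other if they lie on a common line. We also call the chosen points *queens*.

Each axis has $n^2$ lines parallel to it, so a nonattacking set has at most $n^2$ points. A set of this size is a *queen square*, or $\mathrm{QS}(n,\mathcal D)$. It meets every axis line once, so it is the graph of a Latin square.

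**Example 2.1.** Let $\mathcal D$ consist of the queen directions and let $\gcd(n,210)=1$. The points with $z\equiv2x+4y\pmod n$ form a $\mathrm{QS}(n,\mathcal D)$, because $0<|2d_1+4d_2-d_3|\le7$ for all $d\in\mathcal D$.

From now on $n$ is large, and implied constants depend only on $\mathcal D$. The symbol $\tilde O$ hides a fixed power of $\log n$. Put
$$\alpha=\frac1{200K^2},\qquad \rho=n^{-\alpha/(12K)},\qquad \varepsilon=\rho^{1/3}.$$

A *sheet* is a plane through a point that is parallel to two directions of $\mathcal D$. The *axis planes*, on which one coordinate is constant, are sheets. So are the *diagonal planes of offset $i$*. These are $x-y=\pm i$, $x+y=n+1\pm i$, and their analogues for the other pairs of coordinates. Such a plane contains $n-i$ axis lines and $n$ face diagonals, and each of the former meets each of the latter.

A queen square therefore leaves only $i$ face diagonals of this plane empty, and planes of small offset need special care. A diagonal plane is *critical* if its offset is at most $\varepsilon n$. The axis lines and face diagonals contained in critical planes are *critical*, and all other lines are *ordinary*. An axis line contained in two critical planes is *central*.

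We use the following elementary facts throughout.

- **(F1)** There are $O(n)$ sheets. Each contains $O(n)$ lines and at most $n^2$ points. Each point lies in $O(1)$ sheets.
- **(F2)** If every sheet contains at most $N$ lines of a set $\mathcal L$, then any line $\ell$ has $O(N)$ points lying on lines of $\mathcal L\setminus\{\ell\}$.
- **(F3)** Any line has $O(\varepsilon n)$ points in critical planes that do not contain it.

For (F2), observe that a line meeting $\ell$ lies in one of the $O(1)$ sheets through $\ell$.

Besides the inequalities of Chernoff and McDiarmid, we need two known results. The first is Theorem 1.2 of [16] with $\delta=1/2$.

**Theorem 2.1** (Ehard, Glock, and Joos [16]). *Let $r\ge2$, let $\eta=1/(100r^2)$, and let $\Delta$ be sufficiently large. Consider an $r$-uniform hypergraph with edge set $E$, degrees at most $\Delta$, codegrees at most $\Delta^{1/2}$, and $|E|\le\exp(\Delta^{\eta^2})$. Given at most $\exp(\Delta^{\eta^2})$ nonnegative weight functions $\omega$ on $E$, each with $\omega(E)\ge\Delta^{3/2}\max\omega$, there is a matching $M$ with $\omega(M)=(1\pm\Delta^{-\eta})\,\omega(E)/\Delta$ for all of them.*

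A *connector* is a digraph with in- and out-degrees at most two and with disjoint sets of *inputs* and *outputs*. No arc enters an input or leaves an output. Any $k$ inputs can be joined to any $k$ outputs, in some order, by $k$ vertex-disjoint directed paths. Deleting surplus terminals from a Beneš network gives the following.

**Theorem 2.2** (Beneš; see [17, Section 3.2]). *For any prescribed numbers of inputs and outputs, both at most $N$, where $N\ge2$, there is a connector with $O(N\log N)$ nodes.*

Section III describes two applications. Section IV builds the flexible part of the extendible object, Section V builds the holey object, and Section VI fits them together.

## III. Applications of Queen Squares

### A. Queen Squares and Board Colorings

The *queens graph* has vertex set $[n]^2$, with two cells adjacent when they share a row, a column, or a diagonal.

**Theorem 3.1.** *If a $\mathrm{QS}(n,\mathcal D)$ exists, then the queens graph has chromatic number $n$.*

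*Proof.* A row is a clique of size $n$. Give the cell $(x,y)$ the color $z$ for which $(x,y,z)$ is a queen. Adjacent cells of equal color would give queens differing by a multiple of $(1,0,0)$, $(0,1,0)$, or $(1,\pm1,0)$. ∎

### B. Queen Squares and Frequency-Hopping Sequences

Suppose that users $1,\dots,n$ are equally spaced, and that the signal of user $x$ is received with delay $ax$ and frequency shift $bx$. The integers $a,b$ are unknown but bounded in absolute value by $A$.

**Theorem 3.2.** *Suppose that $\mathcal D$ contains $(1,a,b)$ for all $|a|,|b|\le A$ and that a $\mathrm{QS}(n,\mathcal D)$ exists. Then there are $n$ hopping sequences of length $n$ over $n$ frequencies that never collide, for any such $a,b$.*

*Proof.* User $x$ sends frequency $z$ in slot $y$ when $(x,y,z)$ is a queen. A collision gives two queens differing by a multiple of $(1,-a,-b)$. ∎

The case $a=b=0$ shows that more than $n$ users cannot be served.

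## IV. Constructions from Cyclic Latin Squares

### A. Mixers

Fix an axis. Write points as $(v,s,c)$, with $c$ the coordinate along that axis, and call the three coordinates the *row*, the *symbol*, and the *column*. Let $[v,s]$ denote the axis line with row $v$ and symbol $s$.

A *mixer* of size $h$ consists of:

- $h$ distinct symbols;
- rows $v_0,\dots,v_{h-1}$, called *ports*, which need not be distinct;
- distinct rows $a_1,\dots,a_{h-1}$ that are not ports;
- distinct columns $c_0,\dots,c_{h-1}$.

A *state* is a bijection $\sigma$ from $\mathbb Z_h$ to the symbols. In this state the mixer has the queens
$$(v_u,\sigma(u),c_u),\qquad (a_i,\sigma(u),c_{u+i})\qquad(u\in\mathbb Z_h,\ 1\le i<h).$$
We say that it *holds* the lines $[v_u,\sigma(u)]$. A mixer is thus a cyclic Latin square whose first row has been scattered over the ports.

**Example 4.1.** For $h=3$, with $\sigma_u=\sigma(u)$, the mixer is

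| | $c_0$ | $c_1$ | $c_2$ |
|---|---|---|---|
| $v_0$ | $\sigma_0$ | | |
| $v_1$ | | $\sigma_1$ | |
| $v_2$ | | | $\sigma_2$ |
| $a_1$ | $\sigma_2$ | $\sigma_0$ | $\sigma_1$ |
| $a_2$ | $\sigma_1$ | $\sigma_2$ | $\sigma_0$ |

**Lemma 4.1.** *No axis line contains two queens of a mixer. Apart from the lines held, the occupied axis lines do not depend on the state.*

*Proof.* The occupied row–column pairs are distinct and do not involve $\sigma$. Every symbol of the mixer occurs once in each column $c_j$ and once in each row $a_i$. The remaining occupied axis lines are those held. ∎

### B. Placing the Ingredients

During the construction we maintain a growing set of *blocked* lines. The *load* of a sheet is the number of blocked lines in it. We place four kinds of *figure*, whose coordinates are given constants or variables to be chosen.

- **(a)** A line $[w,s]$, with $w$ variable.
- **(b)** Two lines $[v,z],[v',z]$, with $v\ne v'$ and $z$ variable.
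- **(c)** Two points $(v,y,z),(v',y,z)$, with $v\ne v'$ and $y,z$ variable, or the analogue for another axis.
- **(d)** A mixer of size $O(\log n)$ with given ports and symbols, and with the $a_i,c_j$ variable. It comes with a list of lines it is *allowed* to hold, which are ordinary and blocked from the outset. The figure consists of all points $(a_i,s,c_j)$ with $s$ a symbol of the mixer, and all points $(v_u,s,c_u)$ with $[v_u,s]$ allowed.

Once a figure is placed, we block its lines and all lines through its points.

**Lemma 4.2.** *Let $\rho n\le\Delta\le\rho^{1/2}n$, and suppose that all loads are $\tilde O(\Delta)$. Consider figures such that each value is a constant in $\tilde O(\Delta)$ of them and each line is allowed for $O(1)$ of them. They can be placed so that:*

1. *the lines of each figure, and the lines through its points, are ordinary and were not previously blocked, except for its allowed lines;*
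2. *each variable differs from the other values of the same coordinate in its figure, and two points of a figure share no line other than an axis line;*
3. *all loads remain $\tilde O(\Delta)$.*

*Each variable may also be required to avoid $\tilde O(1)$ further values determined by earlier choices.*

*Proof.* Call a sheet *full* if its load is at least $\Delta(\log n)^C$, where $C$ is a large constant. Only $\tilde O(n\Delta)$ lines are ever blocked. Hence there are at most $\tilde O(n)/(\log n)^C$ full sheets, where the hidden factor does not depend on $C$.

Treat the figures one at a time. Choose $y$ before $z$ in (c), and the $a_i$ before the $c_j$ in (d). Each choice is of one of two types.

*The choice fixes $\tilde O(1)$ axis lines.* These are the lines in (a) or (b), the lines with coordinates $(v,y)$ and $(v',y)$ in (c), or the lines $[a_i,s]$ in (d). As the value varies, each of them sweeps out the axis plane of a constant. Forbid the values for which one of these lines is critical, is blocked, or lies in a full sheet other than that axis plane.

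*The choice fixes $\tilde O(1)$ points.* As the value varies, each point runs along an ordinary axis line fixed earlier, which we call its *guide*. Forbid the values for which one of these points lies in a critical plane, on a blocked line other than its guide, or in a full sheet not containing its guide.

To obtain property 2, first forbid repeated values. Now consider two points of a mixer that differ in at least two coordinates. At least one of these coordinates involves a variable. When the last such variable is chosen, the difference of the two points already has a fixed nonzero entry in another coordinate. So at most $K$ values make the difference parallel to a direction of $\mathcal D$, and we forbid them.

A full sheet gains lines from a figure only if it is the axis plane of one of the figure's constants, or contains one of its allowed lines. There are $\tilde O(\Delta)$ such figures for each sheet. So loads never exceed $\Delta(\log n)^C+\tilde O(\Delta)$. By (F2) and (F3), the number of values forbidden for any variable is
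$$\tilde O\big(\varepsilon n+\Delta(\log n)^C+n/(\log n)^C\big),$$
which is less than $n$ when $C$ is large enough. ∎

### C. Networks of Mixers

A *circulation* on a graph is an antisymmetric function on oriented edges with zero net outflow at every vertex.

**Lemma 4.3.** *Let $f$ be an integer circulation on the $\kappa$-dimensional hypercube $Q$, with $|f|\le W$. Then $f$ is an integer combination of oriented 4-cycles, with coefficients of absolute value at most $2\kappa^2W+\kappa^22^\kappa+1$.*

*Proof.* For $a,t\in Q$, let $P_t(a)$ be the path from $a$ to $t$ that corrects coordinates in increasing order. For an edge $e=ab$, the paths $P_t(a)$ and $P_t(b)$ run in parallel until they merge. Hence $e+P_t(b)-P_t(a)$ is the sum $C_t(e)$ of a ladder of at most $\kappa$ oriented 4-cycles. Since $f$ is a circulation, the paths cancel in
$$f=\sum_e f(e)\,C_t(e),\tag{1}$$
where each edge is taken with one orientation.

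There are $\kappa2^{2\kappa-1}$ pairs $(t,e)$. The construction commutes with translations, and each 4-cycle has $2^{\kappa-2}$ translates. So a given 4-cycle occurs in $C_t(e)$ for at most $\kappa^22^{\kappa+1}$ pairs. Averaging (1) over $t$ therefore expresses $f$ with real coefficients bounded by $2\kappa^2W$.

Round these coefficients to integers. The error is an integer circulation bounded by $\kappa$. Applying (1) to it with a single $t$ gives integer coefficients bounded by $\kappa^22^\kappa$. ∎

Call a pair $(Y^+,Y^-)$ of sets of axis lines *balanced* if every axis plane contains, in each of its two axis directions, equally many lines of $Y^+$ and of $Y^-$.

**Theorem 4.1.** *Suppose that all loads are $\tilde O(\rho n)$, and let $R^+,R^-$ be disjoint sets of ordinary blocked axis lines. Further ordinary lines can be blocked, leaving all loads $\tilde O(\rho^{1/2}n)$, so that the following holds.*

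*Let $H$ consist of $R^+$ and the newly blocked axis lines. For every balanced pair with $Y^+\subseteq R^+$ and $Y^-\subseteq R^-$, there is a nonattacking set $S(Y^+,Y^-)$ whose occupied axis lines are exactly $(H\setminus Y^+)\cup Y^-$, and whose other lines are all newly blocked.*

*Proof.* We describe the construction for one axis. Each step is carried out for all three axes before the next begins.

A *wire* from row $v$ to row $v'\ne v$ is a symbol $z$, to be chosen later, that belongs to two mixers, its *source* and its *sink*. When the wire is *idle*, the source holds $[v',z]$ and the sink holds $[v,z]$. When it is *active*, they exchange these lines. Either way each line is held once. The *vector* of the wire is $\mathbf e_{v'}-\mathbf e_v\in\mathbb Z^n$.

A *junction* is a mixer whose symbols are all wires. Its ports are the rows at which it holds these wires when they are idle. A junction has a state realizing a given set of active wires provided that
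$$\sum_{\text{active wires entering it}}\text{vector}\;=\sum_{\text{active wires leaving it}}\text{vector}.\tag{2}$$
Indeed, (2) says that the multiset of rows at which it must hold its symbols is unchanged.

*Step 1: Carriers.* For each symbol $s$, take a connector $N_s$ with $\tilde O(\rho n)$ nodes. Its inputs are the rows $v$ with $[v,s]\in R^+$, and its outputs are those with $[v,s]\in R^-$. Assign a row $w$ to each other node by placing a figure $[w,s]$ of kind (a), using Lemma 4.2 with $\Delta=\rho n$. The nodes of $N_s$ are now distinct rows, and each row is a node of $\tilde O(\rho n)$ connectors.

For each arc $a=ww'$ of $N_s$, introduce a wire $z_a$ from $w$ to $w'$. For each node $w$ that is not an output, introduce a mixer called a *carrier*. Its ports are $w$ and the out-neighbors of $w$. Its symbols are $s$ and the wires of the arcs leaving $w$, and it is the source of these wires. If they are all idle, it holds $[w,s]$. If just the wire of $ww'$ is active, it holds $[w',s]$ instead.

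*Step 2: Walks.* Identify a set $Q$ of $2^\kappa$ rows with the hypercube, where $\rho^{1/2}n/2<2^\kappa\le\rho^{1/2}n$. Choose a map $\psi:[n]\to Q$ that fixes $Q$ pointwise and has fibers of size $O(\rho^{-1/2})$. Let $G$ be the hypercube together with the pendant edges $v\psi(v)$ for $v\notin Q$.

For each arc $a=ww'$ from Step 1, independently choose a uniformly random $t\in Q$. Walk in $G$ from $w$ to $\psi(w)$, along $P_t(\psi(w))$ to $t$, backward along $P_t(\psi(w'))$, and on to $w'$.

By translation symmetry, the probabilities that a given cube edge lies on $P_t(u)$ sum to 1 over $u\in Q$. Each $u\in Q$ is the image of $\tilde O(\rho^{1/2}n)$ ends of arcs. By Chernoff's inequality, we can fix the walks so that each cube edge is traversed at most $W=\tilde O(\rho^{1/2}n)$ times. Each pendant edge is traversed $\tilde O(\rho n)$ times.

Introduce a junction $J_a$ that is the sink of $z_a$ and the source of one new wire for each step of the walk of $a$.

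*Step 3: Four-cycles.* For each 4-cycle of $Q$ and each of its orientations, introduce $2\kappa^2W+\kappa^22^\kappa+1$ junctions. Each is the source of four new wires, one along each oriented edge of the cycle.

*Step 4: Cancellation.* For each edge $uu'$ of $G$, take a connector. It has one input for each wire from $u$ to $u'$ created in Steps 2 and 3, and one output for each such wire from $u'$ to $u$. Make every node a junction, and make every arc a new wire from $u$ to $u'$, with its tail as source and its head as sink. Make each terminal the sink of the wire that it represents.

*Step 5: Placement.* Every wire now has a source and a sink, and all mixers have size $O(\log n)$. A row meets at most $\kappa$ cube edges and $O(\rho^{-1/2})$ pendant edges, so it is an end of $\tilde O(\rho^{1/2}n)$ wires.

Apply Lemma 4.2 with $\Delta=\rho^{1/2}n$ to choose the wire symbols as figures of kind (b), keeping the symbols of each mixer distinct. Allow each mixer to hold both lines of each of its wires. Allow each carrier also the lines $[w,s]$ and $[w',s]$ described in Step 1. No line is allowed for more than three mixers. By the bound on loads, each value is a port or a symbol of $\tilde O(\Delta)$ mixers. So we may apply Lemma 4.2 again to place the mixers as figures of kind (d).

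With all wires idle, the occupied axis lines are exactly those of $H$, each once.

*Step 6: Switching.* Let $(Y^+,Y^-)$ be balanced. In each $N_s$, join the inputs belonging to $Y^+$ to the outputs belonging to $Y^-$ by disjoint paths, and activate the wires of their arcs. The carriers then give up the lines of $Y^+$ and take those of $Y^-$. Each row starts as many paths as it ends, so the vectors of these wires sum to zero.

For each active $z_a$, activate all wires leaving $J_a$. This satisfies (2) at $J_a$. The wires just activated form a circulation $f$ on $G$. It vanishes on the pendant edges and is bounded by $W$ on $Q$. By Lemma 4.3, we can activate all four wires at suitable junctions from Step 3 so as to add $-f$. These junctions also satisfy (2).

Each connector from Step 4 now has equally many active wires arriving at inputs and at outputs. Join the corresponding terminals by disjoint paths and activate their wires. Condition (2) holds at the inputs and inner nodes of these paths. It holds at their outputs too, where two opposite vectors arrive.

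All mixers therefore have states realizing the active wires. Let $S(Y^+,Y^-)$ be the set of their queens. Lemma 4.1 gives the assertion about axis lines, and Lemma 4.2 gives the assertion about the other lines. ∎

## V. Constructions of Holey Queen Squares

A *partial queen square* is a pair $(B,\mathcal H)$, where $B$ is a nonattacking set and $\mathcal H$, the *hole*, is a set of lines including all lines through points of $B$. We require the following.

- **(H1)** Every sheet contains $O(\varepsilon n)$ lines of $\mathcal H$.
- **(H2)** Every axis line in $\mathcal H$ meets $B$.
- **(H3)** In a diagonal plane of offset $i$, at most $i$ face diagonals belong to $\mathcal H$ and miss $B$. Equality holds if the plane is critical.

Lines outside $\mathcal H$ are *free*, and a point is *free* if all its lines are. The free axis lines and the free critical face diagonals are *tight*.

A *holey queen square* for $(B,\mathcal H)$ is a nonattacking set $M$ of free points such that each sheet contains at most $n^{1-\alpha}$ tight lines missing $M$. We call $(B,\mathcal H)$ *extendible* if every such $M$ is contained in a $\mathrm{QS}(n,\mathcal D)$.

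We first construct a fractional version of $M$. Fix a small constant $\delta>0$, and call $\ell$ *long* if $|\ell|\ge(1-\delta)n$. The long lines are the axis lines, the face diagonals in planes of offset at most $\delta n$, and space diagonals within distance $O(\delta n)$ of a main diagonal of the cube.

For a function $g$ on points, write $\partial g(\ell)=\sum_{p\in\ell}g(p)$. A function on long lines is *consistent* if:

- in each axis plane, its sums over the two families of axis lines agree;
- in each diagonal plane of offset at most $\delta n$, its sums over the axis lines and over the face diagonals agree.

The restriction of any $\partial g$ to the long lines is consistent. Below, $\|\cdot\|$ is the maximum norm.

**Lemma 5.1.** *For every consistent $e$ there is a function $g$ with $\|g\|=O(\|e\|/n)$ such that $\partial g=e+O(\delta\|e\|)$ on all long lines. The implied constants do not depend on $\delta$.*

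*Proof.* Write $e_1(y,z)$, $e_2(x,z)$, $e_3(x,y)$ for the values of $e$ on axis lines. Let $m_1(x),m_2(y),m_3(z)$ be the common sums in the axis planes. These three functions have the same total $m$. Put
$$g_1=\frac{e_1+e_2+e_3}{n}-\frac{m_1+m_2+m_3}{n^2}+\frac m{n^3}.$$
Direct summation shows that $\partial g_1=e$ on every axis line. Thus $e'=e-\partial g_1$ has norm $O(\|e\|)$. By consistency, it sums to zero over the face diagonals of each plane of offset at most $\delta n$.

Let $g_2(p)$ be the sum of $e'(\ell)/|\ell|$ over the long face diagonals $\ell$ through $p$. Consider the part of $g_2$ arising from one direction, say $(1,1,0)$. It has sum $e'(\ell)$ on each long line $\ell$ in that direction, and sum zero on every line parallel to the $z$-axis. Any other axis line or face diagonal crosses the planes $x-y=\text{constant}$, and so meets the support of this part in $O(\delta n)$ points. Hence $e''=e'-\partial g_2$ is $O(\delta\|e\|)$ on axis lines and long face diagonals, and $O(\|e\|)$ on long space diagonals.

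Finally, let $g_3(p)$ be the sum of $e''(\ell)/|\ell|$ over the long space diagonals $\ell$ through $p$. The long space diagonals in one direction meet any line in another direction in $O(\delta n)$ points altogether. So $g=g_1+g_2+g_3$ has the required properties. ∎

**Proposition 5.1.** *For every partial queen square there is a weight function $w$, equal to $(1+O(\varepsilon))/n$ on free points and zero elsewhere, such that $\partial w\le1$ on all lines and $\partial w=1$ on tight lines.*

*Proof.* Define a target $\tau$ on long lines, with $\tau=0$ on $\mathcal H$. For a free long line $\ell$, set:

- $\tau(\ell)=1$ if $\ell$ is an axis line;
- $\tau(\ell)=|\ell|/n$ if $\ell$ is a space diagonal;
- $\tau(\ell)$ equal to the number of free axis lines in its diagonal plane divided by the number of free face diagonals there, if $\ell$ is a face diagonal.

By (H2), $\tau$ is consistent. By (H2) and (H3), $\tau\le1$, with equality on tight lines. By (H1), $\tau(\ell)=|\ell|/n+O(\varepsilon)$ on free long lines.

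Let $w_0$ be $1/n$ on free points and zero elsewhere. By (H1) and (F2), each free line has $O(\varepsilon n)$ points that are not free. Therefore $e_0=\tau-\partial w_0$ is consistent, vanishes on $\mathcal H$, and has norm $O(\varepsilon)$.

Given a consistent $e_j$ vanishing on $\mathcal H$, take $g$ from Lemma 5.1 and set it to zero at all points that are not free. Call the result $h_j$, and put $e_{j+1}=e_j-\partial h_j$. This function is again consistent and vanishes on $\mathcal H$. For $\delta$ small enough,
$$\|e_{j+1}\|=O(\delta+\varepsilon)\|e_j\|\le\tfrac12\|e_j\|.$$
So $w=w_0+\sum_jh_j$ converges, differs from $w_0$ by $O(\varepsilon/n)$, and satisfies $\partial w=\tau$ on long lines. On every other line, $\partial w\le(1-\delta)(1+O(\varepsilon))<1$. ∎

**Theorem 5.1.** *Every partial queen square has a holey queen square.*

*Proof.* Keep each free point $p$ independently with probability $nw(p)/2$. By Chernoff's inequality, we may assume that every line contains at most $\Delta=n/2+n^{2/3}$ kept points, and that every tight line contains at least $n/2-n^{2/3}$.

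Form the $K$-uniform hypergraph whose vertices are the free lines and whose edges are the kept points. Its codegrees are at most 1, and its matchings are nonattacking sets.

For each sheet containing $N\ge n^{2/3}$ tight lines, let $\omega(p)$ count those passing through $p$. Then $\max\omega\le K$ and $\omega(E)\ge N(n/2-n^{2/3})\ge K\Delta^{3/2}$. Theorem 2.1, with $\eta=2\alpha$, gives a matching that misses only $O(n^{1-2\alpha})$ tight lines in each such sheet. The other sheets have fewer than $n^{2/3}$ tight lines in all. ∎

## VI. The Existence of $\mathrm{QS}(n,\mathcal D)$

It remains to construct an extendible partial queen square.

### A. Small Ingredients

Put $\mu=\rho^{3K}=n^{-\alpha/4}$. Let $P$ be a critical plane, $u$ an axis line in $P$, and $\lambda$ a face diagonal in $P$. For a point $q\in P$ on neither line, let $q_u$ be the point where $u$ meets the face diagonal of $P$ through $q$. Let $q_\lambda$ be the point where $\lambda$ meets the axis line of $P$ through $q$.

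Replacing a queen at $q$ by queens at $q_u$ and $q_\lambda$ occupies $u$ and $\lambda$, and keeps the axis line and face diagonal of $P$ through $q$ occupied. Given a set $R$ of ordinary lines, call $q$ *good for $(u,\lambda)$* if $q_u$ and $q_\lambda$ do not attack each other, lie in no other critical plane, and have all their ordinary lines in $R$.

**Lemma 6.1.** *There are a set $R$ of ordinary lines and a nonattacking set $A$ with the following properties. No point of $A$ lies on a line of $R$ or in two critical planes, and:*

1. *every sheet contains $O(\rho n)$ lines of $R$ and $O(\mu n)$ points of $A$;*
2. *at least $\mu n^2/2$ points of $A$ lie in no critical plane;*
3. *every ordinary axis line has at least $\rho^Kn$ points whose other lines all belong to $R$;*
4. *for all $P,u,\lambda$ as above with $u$ not central, at least $\rho^{5K}n/4$ points of $A$ are good for $(u,\lambda)$.*

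*Proof.* Put each ordinary line in $R$ independently with probability $\rho$. With high probability, the bound on $R$ in property 1 holds. So does property 3: by (F3), an ordinary axis line has at least $n/2$ points outside the critical planes, and their other lines are ordinary and distinct.

Fix $P,u,\lambda$. Let $X$ be the set of points of $P$ that are good for $(u,\lambda)$, lie in no other critical plane, and lie on no line of $R$. By (F3), at least $n^2/2$ points of $P$ satisfy the conditions that do not involve $R$. An ordinary line through $q$ contains neither $q_u$ nor $q_\lambda$. So each of these points belongs to $X$ with probability at least $\rho^{2K-4}(1-\rho)^K$.

The $O(n)$ lines that lie in $P$ or meet $u$ or $\lambda$ each affect $|X|$ by $O(n)$. The other $O(n^2)$ lines each affect it by at most 1. The squares of these bounds sum to $O(n^3)$. By McDiarmid's inequality and a union bound, we can fix $R$ so that also $|X|\ge\rho^{2K}n^2$ for all $P,u,\lambda$.

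Now draw $\lceil\mu n^2\rceil$ independent uniform points in order. Put a point in $A$ if it lies on no line of $R$, lies in at most one critical plane, and shares no line with an earlier draw. With high probability, each sheet receives $O(\mu n)$ draws.

As long as this bound holds, (F2) shows that the lines through earlier draws cover $O(\mu n^2)=o(|X|)$ points of $P$ and $o(n^3)$ points in all. Thus, conditionally on the past, the next draw joins $A\cap X$ with probability at least $\rho^{2K}/(2n)$. It joins $A$ outside the critical planes with probability $1-o(1)$. Comparison with binomial variables and a union bound give properties 2 and 4. ∎

We also fix a graph $\Gamma$ on $[n]$ with degrees at most $2\rho n$, in which any two vertices have at least $\rho^2n/2$ common neighbors. A random graph with edge probability $\rho$ will do.

### B. The Partial Queen Square

We build $(B,\mathcal H)$ in five stages.

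*Stage 1.* Take $R$ and $A$ from Lemma 6.1. Block $R$ and all lines through points of $A$.

*Stage 2.* For each axis and each ordered pair $(v,v')$ adjacent in $\Gamma$, place a figure of kind (c), using Lemma 4.2 with $\Delta=\rho n$. We call it a *slider*. It carries one queen, which starts at the point with coordinate $v$ and may later move to the point with coordinate $v'$. The *side lines* of either position are its two axis lines that miss the other position.

*Stage 3.* Let $R^+$ consist of the axis lines in $R$ and the side lines of the second positions of all sliders. Let $R^-$ consist of the ordinary axis lines through points of $A$ and the side lines of the starting positions. These sets are disjoint. Apply Theorem 4.1.

*Stage 4.* There are $O(\varepsilon^2n^2)$ central lines, with $O(\varepsilon n)$ in each sheet, and none is yet blocked. Take them in turn. On each one that is still empty, place a queen on no blocked line, and block all its lines. In doing so, avoid every sheet that already contains $\varepsilon n$ queens of this stage, unless it contains the central line itself. There are $O(\varepsilon n)$ such sheets, and all loads remain $O(\varepsilon n)$. By (F2), only $O(\varepsilon n)$ points of the line are excluded, so the choice is possible.

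*Stage 5.* In each critical plane of offset $i$, block $i$ more face diagonals.

Let $\mathcal H$ be the set of blocked lines. Let $B$ consist of $A$, the starting positions of the sliders, $S(\emptyset,\emptyset)$, and the queens of Stage 4.

**Proposition 6.1.** *$(B,\mathcal H)$ is a partial queen square.*

*Proof.* The four parts of $B$ are nonattacking and occupy disjoint sets of lines. Stage 5 adds $O(\varepsilon n)$ lines to any sheet, so (H1) holds. Every blocked axis line either passes through a queen of Stage 1, 2, or 4, or lies in the set $H$ of Theorem 4.1. This gives (H2).

Before Stage 5, every blocked line missing $B$ is ordinary, and a sheet contains $\tilde O(\rho^{1/2}n)<\varepsilon n$ such lines. This gives (H3) for planes that are not critical. Stage 5 gives equality for the critical ones. ∎

### C. Piecing Together

**Proposition 6.2** (Filling the hole). *$(B,\mathcal H)$ is extendible.*

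*Proof.* Let $M$ be a holey queen square for $(B,\mathcal H)$. Then $B\cup M$ is nonattacking. Write its size as $n^2-U$. There are $U$ empty axis lines in each of the three directions. By (H2) they are tight, so $U\le n^{2-\alpha}$. None of them is central.

We modify $B\cup M$ without moving $M$. For the time being, a line of $R^+$ may carry two queens and a line of $R^-$ may be empty. No line other than an axis line will ever carry two queens.

*1) Occupying the empty axis lines.* By (H3), each critical plane has equally many empty tight axis lines and empty tight face diagonals. Pair them arbitrarily. Then treat the $3U$ empty axis lines in turn.

- If the line is ordinary, add a queen at one of the points given by Lemma 6.1(3).
- If it is a critical line $u$, paired with $\lambda$, replace a queen $q\in A$ that is good for $(u,\lambda)$ by $q_u$ and $q_\lambda$.

Each added queen is thus placed on a previously empty tight line, which we call its guide. Put $T=n^{1-\alpha/2}$. We require that the new queen lie on no line through a queen added earlier. We also require that it avoid every sheet already containing $T$ added queens, unless that sheet contains its guide.

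A sheet contains at most $n^{1-\alpha}$ guides, so it never receives more than $O(T)$ added queens. The number of sheets that reach $T$ is $O(n^{2-\alpha}/T)=O(T)$. By (F2), our requirements exclude $O(T)$ points on each guide.

Distinct points $q\in A\cap P$ give distinct $q_u$ and distinct $q_\lambda$, and at most $n^{1-\alpha}$ of them have been used before. So only $O(T)$ options are excluded at each step. Lemma 6.1 provides at least $\rho^{5K}n/4=n^{1-5\alpha/12}/4$ options, so the process finishes.

The ordinary lines of the added queens, other than guides, are distinct members of $R$. Those that are not axis lines were empty. Those that are axis lines belong to $R^+$. The axis lines vacated by removed queens belong to $R^-$.

*2) Correcting the total.* There are now $n^2+2U$ queens. Delete $2U$ points of $A$ that lie in no critical plane. This is possible by Lemma 6.1(2), and it vacates only lines of $R^-$ among the axis lines. There are now $n^2$ queens. By Lemma 6.1(1) and the bound $T\le\mu n$, each axis plane contains $n+O(\mu n)$ of them.

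*3) Correcting the axis planes.* Consider the planes perpendicular to one axis. Pair the units of surplus with the units of deficit. This gives $O(\mu n^2)$ requests to transfer a queen from a plane $v$ to a plane $v'$, with each plane involved in $O(\mu n)$ requests.

Serve a request by choosing a common neighbor $w$ of $v$ and $v'$ in $\Gamma$, and moving the sliders $(v,w)$ and $(w,v')$. Choose $w$ so that neither slider has been moved, and so that $w$ has been chosen fewer than $\mu^{1/2}n$ times. This excludes $O(\mu^{1/2}n)=o(\rho^2n)$ vertices, so a choice exists.

These moves do not alter the counts in planes perpendicular to the other axes. After treating all three axes, every axis plane contains exactly $n$ queens. Among the axis lines, the moves vacate only lines of $R^-$ and double only lines of $R^+$, each at most once.

*4) Correcting the axis lines.* Every axis line now carries one queen, except for a set $Y^+\subseteq R^+$ of lines carrying two and a set $Y^-\subseteq R^-$ of lines carrying none. Since every axis plane contains $n$ queens, $(Y^+,Y^-)$ is balanced.

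Replace $S(\emptyset,\emptyset)$ by $S(Y^+,Y^-)$. By Theorem 4.1, every axis line now carries exactly one queen. The other lines through $S(Y^+,Y^-)$ were first blocked in Stage 3, and no other queen lies on them. The result is a $\mathrm{QS}(n,\mathcal D)$ containing $M$. ∎

### D. Summary

**Theorem 6.1.** *For every finite set $\mathcal D$ of directions in $\mathbb Z^3$, a $\mathrm{QS}(n,\mathcal D)$ exists for all sufficiently large $n$. In particular, for all large $n$, the maximum number of nonattacking queens on the $n\times n\times n$ board is exactly $n^2$.*

*Proof.* Propositions 6.1 and 6.2 give an extendible partial queen square, and Theorem 5.1 gives a holey queen square for it. ∎

**Corollary 6.1.** *For all sufficiently large $n$, the $n\times n$ queens graph has chromatic number $n$.*

*Proof.* Combine Theorems 3.1 and 6.1. ∎

## VII. Concluding Remarks

No arithmetic condition on $n$ is needed for Latin queen squares, or for $n$-colorings of the queens graph, once $n$ is large. The sequences of Theorem 3.2 likewise exist for all large $n$. The spare capacity of short diagonals is essential here, since Pólya [2] showed that on the toroidal board even one placement of $n$ queens requires $\gcd(n,6)=1$.

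The threshold given by the proof is very large, and the small orders remain to be determined. The paper also leaves open whether $n^{d-1}$ queens fit on the $d$-dimensional board for all large $n$ when $d\ge4$.
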